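# A short proof of the existence of vortex lattices for the Bogoliubov–de Gennes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chenn and Sigal on vortex lattice solutions of the Bogoliubov–de Gennes (BdG) equations coupled to Ampère's law. One scalar inequality controls the entropy, two finite-rank variations give the equations, and one trial state gives pairing. The proof covers all temperatures $T\ge0$ and needs neither a small interaction nor reflection symmetry. A supplementary clause of the original statement is false as written. We prove a corrected version and give a counterexample.

## 1. Setting and results

### The model

Let $\mathcal L\subset\mathbb R^2$ be a lattice with a fundamental parallelogram $\Omega$ centred at $0$. Fix a Chern number $n\in\mathbb Z$ and put
$$b=2\pi n/|\Omega|,\qquad a_b(x)=\tfrac b2(-x_2,x_1),\qquad \chi_s(x)=a_b(s)\cdot x+c_s\quad(s\in\mathcal L).$$
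The $c_s$ are any constants with $\chi_{s+t}(x)-\chi_s(x+t)-\chi_t(x)\in2\pi\mathbb Z$. The one-particle space is
$$\mathfrak h=\{u\in L^2_{\rm loc}(\mathbb R^2):u(x+s)=e^{i\chi_s(x)}u(x)\text{ for all }s\in\mathcal L\},$$
with the inner product of $L^2(\Omega)$.

Let $\mathcal A$ be the set of vector potentials $a=a_b+A$ with $A\in H^1_{\rm loc}$ real and periodic. Write $\nabla_a=\nabla-ia$. Let $h_a$ be the operator with quadratic form $\|\nabla_au\|^2$ on $\mathfrak h^1=\mathfrak h\cap H^1_{\rm loc}$.

On $\mathfrak h\oplus\bar{\mathfrak h}$ define the antiunitary map $J(u,\bar u')=(u',-\bar u)$. It satisfies $J^2=-1$ and $J\psi\perp\psi$. A *state* is an operator $\eta$ with $0\le\eta\le1$ and $J\eta J^{-1}=1-\eta$. The last condition means that
$$\eta=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix},\qquad \alpha^*=\bar\alpha .$$
A state is *normal* if $\alpha=0$. Let $\mathcal D$ be the set of states with $\operatorname{Tr}(1+h_{a_b})\gamma<\infty$, and $\mathcal D_\nu$ the subset with $\operatorname{Tr}\gamma=\nu$. We identify Hilbert–Schmidt operators with their kernels, so $\alpha(x,y)=\alpha(y,x)$.

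The interaction is a bounded real symmetric function $V$ on $\Omega\times\Omega$, extended periodically, which acts on kernels by multiplication. The main example is $V(x,y)=v(x-y)$ with $v$ even. The free energy at temperature $T\ge 0$ is
$$F(\eta,a)=\operatorname{Tr}h_a\gamma+\tfrac12\langle\alpha,V\alpha\rangle+\tfrac12\int_\Omega|\operatorname{curl}a|^2-TS(\eta),$$
where
$$S(\eta)=\tfrac12\operatorname{Tr}g(\eta),\qquad g(x)=-x\ln x-(1-x)\ln(1-x).$$

With $f(t)=(1+e^t)^{-1}$, the BdG equations are
$$\eta=f(\Lambda/T),\qquad \Lambda=\begin{pmatrix}h_a-\mu&V\alpha\\(V\alpha)^*&-\bar h_a+\mu\end{pmatrix},\tag{1}$$
$$\operatorname{curl}^*\operatorname{curl}a=j:=2\sum_k\gamma_k\operatorname{Im}(\bar\phi_k\nabla_a\phi_k).\tag{2}$$
Here $\gamma=\sum_k\gamma_k|\phi_k\rangle\langle\phi_k|$, and (2) is meant in distributions. At $T=0$, equation (1) means that $\eta$ commutes with $\Lambda$ and $\mathbf 1_{\Lambda<0}\le\eta\le\mathbf 1_{\Lambda\le0}$. The factors $\frac12$ in the entropy and the field energy are those that match (1)–(2). Other factors would only rescale $T$ and $j$.

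A *vortex lattice* is a solution with $\alpha\ne0$. Lattice equivariance and the flux condition $\int_\Omega\operatorname{curl}a=2\pi n$ are built into the spaces.

### Previous results

Chenn and Sigal [1, Theorem 1.18] state the following for fixed $\nu$, $T\ge0$ and small $\|v\|_\infty$.

- **(i)** For every $n$ there is a solution that minimizes $F$.
- **(ii)** If $v\le0$ and $v\not\equiv0$, this solution has $\alpha\ne0$ for $T$ and $b$ small.
- **(ii′)** More generally, $\alpha\neq0$ if the operator $L_{T,a_b}$ defined below has a negative eigenvalue.

The journal version [2, Theorem 1.4] allows any bounded periodic $v$ and keeps the direct self-interaction. For (ii) it assumes $v\lesssim-(1+|x|)^{-\kappa}$ on $\Omega$ with $\kappa<2$, and the argument requires $T\lesssim b^\sigma$ with $\sigma>\kappa/2$. The proof in [1] uses the same two restrictions. See also the survey [3].

I know of no other proof. The variational framework comes from [4], and the translation-invariant case without a field is treated in [5].

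### The theorem

Let $u_k$ be an orthonormal eigenbasis of $h_a$, with eigenvalues $\lambda_1\le\lambda_2\le\dots$. For $T>0$ put $E_k=\lambda_k-\mu$ and $p_k=f(E_k/T)$, with $\mu$ fixed by $\sum p_k=\nu$. Let $\eta_{T,a}$ be the normal state with $\gamma u_k=p_ku_k$. On symmetric kernels define
$$L_{T,a}=K+V,\qquad K(u_k\otimes u_l)=K_{kl}\,u_k\otimes u_l,\qquad K_{kl}=\frac{E_k+E_l}{1-p_k-p_l}>0,$$
where $0/0$ is replaced by its limit.

**Theorem.** *Let $\nu>0$ and $T\ge0$.*

**(a)** *For all $\mathcal L$, $n$ and $V$, the functional $F$ attains its minimum on $\mathcal D_\nu\times\mathcal A$. Every minimizer solves (1)–(2) for some $\mu\in\mathbb R$.*

**(b)** *Let $w\in L^\infty(\mathbb R^2)$ satisfy $w\le0$ and $w\not\equiv0$. There is $\varepsilon>0$, depending only on $w$, such that every minimizer has $\alpha\ne0$ whenever $V(x,y)\le w(x-y)$ on $\Omega\times\Omega$ and*
$$B(0,1/\varepsilon)\subset\Omega,\qquad |b|\le\varepsilon,\qquad \rho:=\nu/|\Omega|\le\varepsilon,\qquad T\ln(1/\rho)\le\varepsilon .$$

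**(c)** *Let $T>0$. If $L_{T,a}$ has a negative eigenvalue, then no normal state minimizes $F(\cdot,a)$ on $\mathcal D_\nu$. If this holds for the potential $a$ of a minimizer among normal pairs, then every minimizer of $F$ has $\alpha\ne0$.*

Part (a) gives (i). The gauge normalization used in [1] is recovered in Remark 1.

Part (b), with $w=v$, gives (ii). Since $b|\Omega|=2\pi n$, making $b$ small at given $\nu$ and $n\ne0$ means dilating the lattice. Then $\rho$ is proportional to $|b|$, and the hypotheses hold for
$$|b|\le b_0,\qquad 0\le T\le c/\ln(1/|b|).$$
This contains the range $T\lesssim b^\sigma$ of [1, 2], and it needs no condition on the tail of $v$. Proposition A shows that the logarithm is necessary. At fixed small density $\rho$, the bound on $T$ is independent of $b$.

Part (c) is the corrected form of (ii′). **As written, (ii′) is false** (Proposition B), because the best normal pair need not have a constant magnetic field.

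### What is simpler

The proof in [1] uses:

- Sobolev estimates for operators and densities;
- semicontinuity of the relative entropy;
- resolvent expansions of $S$ on a special class of perturbations;
- a separate argument excluding the eigenvalues $0$ and $1$ of $\eta$;
- the Birman–Schwinger principle.

None of these appears below. For (a) and (b), the only entropy we differentiate is the scalar function $g$. Sections 2–5 contain the whole proof. Section 6 contains only the two counterexamples.

## 2. Preliminaries

We use four standard facts.

**(F1)** We have $\|Au\|_2\le\|A\|_4\|u\|_4$, and $H^1(\Omega)\subset L^4(\Omega)$ compactly. Hence $\|\nabla_au\|+\|u\|$ is equivalent to the $H^1(\Omega)$ norm, uniformly for $A$ bounded in $H^1$. So $h_a$ has compact resolvent, and by min–max its eigenvalues are continuous in $A\in L^4$.

**(F2)** The diamagnetic inequality [6, (1.1)] compares $h_a$ with the Laplacian of the torus:
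$$\operatorname{Tr}e^{-\tau h_a}\le Z(\tau):=\operatorname{Tr}e^{\tau\Delta}=\frac{|\Omega|}{4\pi\tau}\sum_{s\in\mathcal L}e^{-|s|^2/4\tau}\qquad(\tau>0).$$
It extends from smooth $a$ to $\mathcal A$ by (F1) and Fatou's lemma.

**(F3)** The upper left block of $\eta^2\le\eta$ is $\gamma^2+\alpha\alpha^*\le\gamma$. For $\eta\in\mathcal D$, it follows that $\|\alpha\|_2^2\le\operatorname{Tr}\gamma$ and that $\gamma$ and $\alpha$ have range in $\mathfrak h^1$. Thus $\eta$ preserves $Q=\mathfrak h^1\oplus\overline{\mathfrak h^1}$.

**(F4)** $S$ is concave, because $g$ is operator concave.

**Lemma.** *For $\eta\in\mathcal D_\nu$, $a\in\mathcal A$ and $\tau>0$,*
$$0\le S(\eta)\le\tau\operatorname{Tr}h_a\gamma+\nu\Big(1+\ln\frac{Z(\tau)}{\nu}\Big).\tag{3}$$
*Moreover, $S$ is continuous in operator norm on sets where $\operatorname{Tr}h_{a_b}\gamma$ is bounded.*

*Proof.* Put $\psi_k=(u_k,0)$. The vectors $\psi_k,J\psi_k$ form an orthonormal basis, and $g(\eta)=g(1-\eta)$ commutes with $J$. Hence
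$$S(\eta)=\sum_k\langle\psi_k,g(\eta)\psi_k\rangle.\tag{4}$$
For real $s$ we have $\max_{0\le x\le1}(g(x)-sx)=\ln(1+e^{-s})\le e^{-s}$. Therefore
$$0\le\langle\psi_k,g(\eta)\psi_k\rangle\le s\langle u_k,\gamma u_k\rangle+e^{-s}.$$
Take $s=\tau\lambda_k+\ln(Z(\tau)/\nu)$, sum over $k$, and use (F2). This gives (3).

Now take $a=a_b$ and $s=\tau\lambda_k$. The terms of (4) with $k>N$ sum to at most
$$\tau\operatorname{Tr}h_{a_b}\gamma+\sum_{k>N}e^{-\tau\lambda_k}.$$
Choosing $\tau$ small and then $N$ large shows that (4) converges uniformly on the sets in question. Each term is norm continuous in $\eta$. ∎

## 3. Existence of a minimizer

As in [1], we use the direct method with $\kappa=\gamma^{1/2}$. By (F3) and (3) with $T\tau\le\frac12$,
$$F(\eta,a)\ge\tfrac12\operatorname{Tr}h_a\gamma+\tfrac12\int_\Omega|\operatorname{curl}A|^2-C\qquad\text{on }\mathcal D_\nu\times\mathcal A.$$

Let $(\eta_m,a_m)$ be a minimizing sequence. The gauge transformation $u\mapsto e^{i\chi}u$, $a\mapsto a+\nabla\chi$ preserves $F$ whenever $\chi\in H^2_{\rm loc}$ and $e^{i\chi}$ is periodic. With periodic $\chi$ we arrange $\operatorname{div}A_m=0$. With linear $\chi$ we put the mean of $A_m$ in a fixed cell of the dual lattice. Then $A_m$ is bounded in $H^1(\Omega)$, and $\operatorname{Tr}h_{a_b}\gamma_m$ is bounded by (F1).

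With derivatives acting on the first variable, (F3) gives
$$\|\nabla_{a_b}\alpha_m\|_2^2\le\|\nabla_{a_b}\kappa_m\|_2^2=\operatorname{Tr}h_{a_b}\gamma_m .$$
The kernels $\alpha_m$ are symmetric and the kernels $\kappa_m$ are Hermitian, so both are bounded in $H^1_{\rm loc}(\mathbb R^4)$. By Rellich's theorem, a subsequence of $(\kappa_m,\alpha_m,A_m)$ converges to some $(\kappa,\alpha,A)$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$.

It follows that $\gamma_m\to\gamma:=\kappa^2$ in trace norm, and that $\eta_m$ converges in norm to some $\eta\in\mathcal D_\nu$. The interaction term converges, and so does the entropy, by the Lemma.

Finally, $\nabla_{a_m}\kappa_m$ and $\operatorname{curl}a_m$ are bounded in $L^2$ and converge in distributions to $\nabla_a\kappa$ and $\operatorname{curl}a$. Weak lower semicontinuity of the $L^2$ norm gives $F(\eta,a)\le\liminf F(\eta_m,a_m)$. So $(\eta,a)$ is a minimizer.

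## 4. Every minimizer solves the equations

Let $(\eta,a)$ be a minimizer. We imposed no gauge condition, so we may vary $a$ by any smooth periodic field. Since $F$ is quadratic in $a$, this gives (2) at once.

For (1), we rotate orbitals and then change occupation numbers, as is customary in Hartree–Fock theory (compare [4]). We use only that $\eta$ minimizes $F(\cdot,a)$.

**Step 1: the chemical potential.** By (F4), the functional
$$G(\eta')=\operatorname{Tr}h_a\gamma'+\operatorname{Re}\langle V\alpha,\alpha'\rangle-TS(\eta')$$
is convex on $\mathcal D$. For $\eta'\in\mathcal D_\nu$ and $0<t\le1$,
$$0\le F(\eta+t(\eta'-\eta),a)-F(\eta,a)\le t\,\big(G(\eta')-G(\eta)\big)+O(t^2).$$
So $\eta$ minimizes $G$ on $\mathcal D_\nu$.

The function $\nu'\mapsto\inf_{\mathcal D_{\nu'}}G$ is convex on $[0,\infty)$, and it is finite by (3) and (F3). Let $\mu$ be the slope of a supporting line at the interior point $\nu$. Then $\eta$ minimizes $G_\mu(\eta')=G(\eta')-\mu\operatorname{Tr}\gamma'$ on all of $\mathcal D$.

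Define $\Lambda$ as in (1). It is self-adjoint with compact resolvent, and $J\Lambda J^{-1}=-\Lambda$. Suppose that $\eta'$ is a state and that $\eta'-\eta$ has finite rank and range in $Q$. Then $\eta'\in\mathcal D$, and multiplying out the blocks gives
$$0\le G_\mu(\eta')-G_\mu(\eta)=\tfrac12\operatorname{Tr}\Lambda(\eta'-\eta)-T\big(S(\eta')-S(\eta)\big).\tag{5}$$
The trace here is a finite sum of values of the form of $\Lambda$ on $Q$.

For a unit vector $\psi\in D(\Lambda)$ put
$$X=|\psi\rangle\langle\psi|-|J\psi\rangle\langle J\psi|,\qquad\text{so that }JXJ^{-1}=-X.$$

**Step 2: rotation.** The unitary $e^{itX}$ commutes with $J$. So $\eta'=e^{itX}\eta e^{-itX}$ is a state with the same entropy as $\eta$. The range of $\eta'-\eta$ lies in the span of $\psi,J\psi,\eta\psi,\eta J\psi$, which is contained in $Q$ by (F3). Differentiating (5) at $t=0$ gives
$$0=\tfrac12\operatorname{Tr}\big(\Lambda\, i[X,\eta]\big)=-2\operatorname{Im}\langle\psi,\eta\Lambda\psi\rangle ,$$
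where the two terms of $X$ contribute equally, by the $J$-symmetry.

Thus $\eta\Lambda$ is symmetric on $D(\Lambda)$. If $\psi,\psi'$ are eigenvectors of $\Lambda$ with eigenvalues $E,E'$, it follows that $(E-E')\langle\psi',\eta\psi\rangle=0$. So $\eta$ preserves the finite-dimensional eigenspaces of $\Lambda$, and the two operators have a common orthonormal eigenbasis.

**Step 3: occupation numbers.** Let $\psi$ belong to this basis, with $\Lambda\psi=E\psi$ and $\eta\psi=p\psi$. Then $\Lambda J\psi=-EJ\psi$ and $\eta J\psi=(1-p)J\psi$.

For $x\in[0,1]$, the operator $\eta'=\eta+(x-p)X$ is a state. It differs from $\eta$ only in that the eigenvalues $p,1-p$ become $x,1-x$. So (5) reads
$$Ex-Tg(x)\ge Ep-Tg(p)\qquad\text{for all }x\in[0,1].$$
For $T>0$ this forces $p=f(E/T)$. For $T=0$ it forces $p=1$ if $E<0$ and $p=0$ if $E>0$. This is (1), and part (a) is proved. ∎

**Remark 1 (normalization).** In [1] the potential satisfies $\operatorname{div}A=0$ and $\int_\Omega A=0$. A gauge transformation gives the first condition. The mean $\bar A$ is removed by $u\mapsto e^{-i\bar A\cdot x}u$, which only replaces the free constants $c_s$ by $c_s-\bar A\cdot s$.

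If $n\ne0$ and $V$ is translation invariant, one can also keep the $c_s$. The map $u\mapsto e^{ia_b(z)\cdot x}u(x+z)$ preserves $\mathfrak h$, and it preserves $F$ when $A$ is replaced by $A(\cdot+z)+2a_b(z)$. A suitable $z$ makes the mean zero.

**Remark 2 (even solutions).** When the model is invariant under $x\mapsto-x$, one may minimize over reflection-symmetric pairs, as the proof in [1] does. This also yields a solution, with $\int_\Omega A=0$ and unchanged $c_s$, for every $n$. Section 3 applies without change. In Steps 2 and 3, take $\psi$ of definite parity. Both sides of (2) are odd, so odd variations of $a$ suffice.

**Remark 3 (self-interaction).** Part (a) remains true with the direct and exchange energies included, since these are bounded quadratic forms of $\gamma$ in trace norm. They converge in Section 3. In Step 1 they are linearized along with the pairing term, which adds a bounded operator to $h_a$. Parts (b) and (c), like the theorem of [1], concern the model without these terms.

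## 5. Pairing

### Proof of (b)

We construct a dilute gas of bound pairs. Trial states with $\gamma\approx\alpha\alpha^*$ are familiar from the low-density limit of BCS theory [7, 8].

**One pair.** Every attractive potential binds in two dimensions (compare [9]). To see this, take a disc centred at $0$ on which $\int w<0$. A logarithmic cutoff gives a real, radial, compactly supported Lipschitz function $\zeta$ that equals $1$ on this disc and has $\|\nabla\zeta\|_2$ as small as we like. So we may assume
$$\|\nabla\zeta\|_2^2+\tfrac12\int w\zeta^2<0 .$$

Let $\varphi(x,y)$ be the $L^2$-normalized multiple of $\zeta(x-y)\xi(x+y)$, where $\xi$ is a real bump function. Since $\int\zeta\nabla\zeta=0$,
$$\|\nabla_x\varphi\|_2^2+\tfrac12\iint w(x-y)\varphi^2=\frac{\|\nabla\zeta\|_2^2+\frac12\int w\zeta^2}{\|\zeta\|_2^2}+\frac{\|\nabla\xi\|_2^2}{\|\xi\|_2^2}=:-3\delta .$$
Take $\xi$ so spread out that $\delta>0$. The function $\varphi$ is real and symmetric, and it is supported in $B(0,R)^2$ for some $R$. Both $\delta$ and $R$ depend only on $w$.

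**Many pairs.** Let $z_1,\dots,z_M$ be a maximal $2R$-separated subset of $\frac12\Omega$. The discs $B(z_m,2R)$ cover $\frac12\Omega$, so $M\ge|\Omega|/(16\pi R^2)$. For small $\varepsilon$, the disjoint discs $B(z_m,R)$ lie in $\Omega$ by convexity, and
$$\theta:=\nu/M\le16\pi R^2\varepsilon<1 .$$
On $\Omega\times\Omega$ define
$$\beta(x,y)=\sqrt\theta\sum_{m=1}^M e^{ia_b(z_m)\cdot(x+y)}\varphi(x-z_m,y-z_m),$$
and set $\gamma=\beta\beta^*$ and $\alpha=\sqrt{1-\theta}\,\beta$.

The summands act on orthogonal subspaces, so $\gamma\le\theta$ and $\operatorname{Tr}\gamma=\theta M=\nu$. The corresponding matrix satisfies
$$\eta\ge\begin{pmatrix}\beta\\ \sqrt{1-\theta}\end{pmatrix}\begin{pmatrix}\beta^*&\sqrt{1-\theta}\end{pmatrix}\ge0,\qquad 1-\eta=J\eta J^{-1}\ge0 .$$
Hence $\eta\in\mathcal D_\nu$.

On the $m$-th disc, $|a_b(x)-a_b(z_m)|\le|b|R/2$. Since $\varphi$ is real and $S\ge0$, for small $\varepsilon$ we get
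$$F(\eta,a_b)-\tfrac12b^2|\Omega|\le\nu\Big(-3\delta+\frac{b^2R^2}4+\frac\theta2\|w\|_\infty\Big)\le-2\delta\nu.\tag{6}$$

**Comparison.** Distinct lattice points are at least $2/\varepsilon$ apart. So for small $\varepsilon$ we have $Z(1)\le|\Omega|$, and also $T\le1$. By (3) with $\tau=1$, every pair in $\mathcal D_\nu\times\mathcal A$ satisfies
$$F(\eta,a)-\tfrac12b^2|\Omega|\ge\tfrac12\langle\alpha,V\alpha\rangle+\tfrac12\int_\Omega|\operatorname{curl}A|^2-T\nu\Big(1+\ln\frac1\rho\Big).\tag{7}$$
For small $\varepsilon$ we have $T(1+\ln(1/\rho))\le2\varepsilon\le\delta$. By (6) and (7), every minimizer then satisfies $\frac12\langle\alpha,V\alpha\rangle\le-\delta\nu$. In particular, $\alpha\ne0$. ∎

### Proof of (c)

This is the second-variation argument of [5, 1], carried out in finite dimensions. By Section 4, a normal minimizer of $F(\cdot,a)$ must equal $\eta_{T,a}$.

Finite symmetric sums $\alpha=\sum\alpha_{kl}\,u_k\otimes u_l$ form a core for $L_{T,a}$, so one of them has $\langle\alpha,L_{T,a}\alpha\rangle<0$. Put
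$$\eta_t=\eta_{T,a}+t\begin{pmatrix}0&\alpha\\ \alpha^*&0\end{pmatrix}.$$
This changes only a finite block, on which $\eta_{T,a}$ has eigenvalues $p_k,1-p_l\in(0,1)$. So $\eta_t\in\mathcal D_\nu$ for small $t$. Second-order perturbation theory for matrices gives
$$S(\eta_t)-S(\eta_0)=\frac{t^2}2\sum_{k,l}\frac{g'(p_k)-g'(1-p_l)}{p_k-(1-p_l)}|\alpha_{kl}|^2+O(t^3).$$
Since $Tg'(p_k)=E_k$ and $Tg'(1-p_l)=-E_l$,
$$F(\eta_t,a)-F(\eta_0,a)=\tfrac{t^2}2\langle\alpha,L_{T,a}\alpha\rangle+O(t^3)<0$$
for small $t\neq0$. Both assertions follow. ∎

## 6. Two limits on the statement

This section is not used in the proof of the Theorem.

### The temperature must be small in terms of $b$

**Proposition A.** *Fix $n$, $\nu$, the shape of $\Omega$, and a bound on $\|V\|_\infty$. There is $C$ such that, for $|\Omega|$ large and $0<T\le1$, a minimizer can have $\alpha\ne0$ only if $T\ln(1/\rho)\le C$.*

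*Proof.* Put $D=V\alpha$. The upper right block of $\Lambda\eta=\eta\Lambda$ reads
$$(h_a-\mu)\alpha+\alpha(\bar h_a-\mu)=(\gamma-\tfrac12)D+D(\bar\gamma-\tfrac12).$$
The right side has Hilbert–Schmidt norm at most $\|V\|_\infty\|\alpha\|_2$. The left side has entries $(\lambda_k+\lambda_l-2\mu)\alpha_{kl}$ with $\lambda_k\ge0$. So $\alpha\ne0$ implies $\mu\ge-\|V\|_\infty/2$.

The trial $\gamma$ of Section 5, with any fixed $\varphi$ and with $\alpha=0$, shows that $\min F\le C$. In the gauge $\operatorname{div}A=0$, inequality (7) then gives $\int_\Omega|\nabla a|^2\le C\ln|\Omega|$. Hence $\Omega$ contains at least $c|\Omega|$ disjoint unit discs on which $\int|\nabla a|^2\le1$.

On each such disc take a fixed bump function times $e^{i\bar a\cdot x}$, where $\bar a$ is the mean of $a$ on the disc. By Poincaré's inequality and min–max, $h_a$ has at least $c|\Omega|$ eigenvalues $\lambda_k\le C$.

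For these $k$,
$$\|(\Lambda-\lambda_k+\mu)\psi_k\|\le\|D\|_2\le C,\qquad\lambda_k-\mu\le C .$$
By Chebyshev's inequality, at least half of the spectral measure of $\Lambda$ in $\psi_k$ lies below a constant $C'$. So (1) gives $\langle u_k,\gamma u_k\rangle\ge\frac12f(C'/T)$. Summing over these $k$ yields $\rho\ge c'e^{-C'/T}$. ∎

### Clause (ii′) is false

The mechanism is the Jahn–Teller effect [10]: the self-generated field splits a half-filled Landau level.

**Proposition B.** *Fix $\mathcal L$, and let $n=2$, $\nu=1$ and $V\equiv-\sqrt T$. For all small $T>0$, the operator $L_{T,a_b}$ has a negative eigenvalue, but every minimizer of $F$ is normal.*

*Proof.* We use the standard description of the lowest Landau level. If $\operatorname{curl}a\equiv b>0$, the lowest eigenvalue of $h_a$ has multiplicity $n$, and its eigenfunctions solve $(\nabla_{a,1}+i\nabla_{a,2})u=0$. Their currents $j_u=2\operatorname{Im}(\bar u\nabla_au)$ therefore satisfy $|j_u|=|\nabla|u|^2|$.

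*Step 1: the negative eigenvalue.* For $a=a_b$ we have $p_1=p_2\to\frac12$ as $T\to0$. Hence
$$K_{11}=\frac{2Tg'(p_1)}{1-2p_1}=(4+o(1))T.$$
So $u_1\otimes u_1$ is an eigenvector of $L_{T,a_b}$ with eigenvalue $K_{11}-\sqrt T<0$.

*Step 2: a gap.* Let $F_0$ be the functional with $T=0$ and $V=0$. We claim that $\lambda_1<\lambda_2$ at every minimizer $(\eta,a)$ of $F_0$.

For each normalized ground state $u$ of $h_a$, the normal state with $\gamma=|u\rangle\langle u|$ gives another minimizer with the same $a$. By (2), for almost every $x$,
$$j_u(x)=\|u\|^2\operatorname{curl}^*\operatorname{curl}a(x)\qquad\text{for all ground states }u.$$
Suppose that $\lambda_1=\lambda_2$. Then at each $x$ some nonzero ground state vanishes, so $\operatorname{curl}^*\operatorname{curl}a=0$. Thus $\operatorname{curl}a\equiv b$, and every ground state has zero current and hence constant modulus. This contradicts the existence of a nonzero ground state with a zero.

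*Step 3: the gap persists.* Suppose that there are minimizers with $\alpha\ne0$ along a sequence $T\to0$. By (3) and (F3), $|F-F_0|\le TF_0+o(1)$ uniformly, so these minimizers form a minimizing sequence for $F_0$.

By Section 3, after gauge transformations, a subsequence of their potentials converges in $L^4$ to the potential of a minimizer of $F_0$. By (F1) and Step 2, along this subsequence $\lambda_2$ is bounded and eventually $\lambda_2-\lambda_1\ge4d$ for some fixed $d>0$.

For each of these potentials $a$, the condition $\sum p_k=1$ defining $\eta_{T,a}$ reads $f(-E_1/T)=\sum_{k\ge2}f(E_k/T)$. With (F2), this gives
$$f(E_2/T)\le f(-E_1/T)\le Ce^{-E_2/T}.$$
The first inequality gives $E_2\ge-E_1$, so $E_2\ge2d$. The second then gives $-E_1\ge E_2-O(T)$. Hence $|E_k|\ge d$ for all $k$ when $T$ is small.

*Step 4: pairing costs energy.* Let $\Phi_k(x)=E_kx-Tg(x)$. We use the following scalar inequality, known from [11]:
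$$\frac{\Phi_k(x)-\Phi_k(p_k)}{(x-p_k)^2}\ge\frac{E_k}{1-2p_k}\ge|E_k|\qquad(0\le x\le1).$$
To verify it, note that the quotient is convex in $x$, by Taylor's integral formula and the convexity of $\Phi_k''(x)=T/(x(1-x))$. It is stationary at $x=1-p_k$, where it equals $E_k/(1-2p_k)$.

By (4), every $\eta\in\mathcal D_1$ therefore satisfies
$$\begin{aligned}F(\eta,a)-F(\eta_{T,a},a)&=\sum_k\big\langle\psi_k,\big(\Phi_k(\eta)-\Phi_k(p_k)\big)\psi_k\big\rangle-\tfrac12\sqrt T\,\|\alpha\|_2^2\\&\ge d\sum_k\|(\eta-p_k)\psi_k\|^2-\tfrac12\sqrt T\,\|\alpha\|_2^2\\&\ge\big(d-\tfrac12\sqrt T\big)\|\alpha\|_2^2 .\end{aligned}$$
For small $T$, this contradicts the minimality of a pair with $\alpha\ne0$. ∎
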